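\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\wt}{\operatorname{wt}}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\Large\bf The minimal exponent as a test for equisingularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We determine the hypersurface singularities whose minimal exponent attains the lower bound of Musta\c{t}\u{a} and Popa. More generally, we show that a deformation of a semi-quasihomogeneous singularity keeps its minimal exponent only if it keeps its Milnor number.
\end{abstract}

\section{Introduction and statement of results}

Let $f\not\equiv0$ be holomorphic near a point $z\in\C^N$, with $f(z)=0$, and let $b_f(s)$ be its Bernstein--Sato polynomial at $z$. The {\it minimal exponent} $\alpha_z(f)$ is the negative of the largest root of $b_f(s)/(s+1)$. We put $\alpha_z(f)=\infty$ if $df(z)\ne0$ or $f(z)\neq0$, and we write $\alpha(f)=\alpha_0(f)$. The log canonical threshold of $f$ equals $\min\{1,\alpha(f)\}$. The values above $1$ matter as well: a reduced hypersurface is $k$-Du Bois exactly when $\alpha(f)\ge k+1$ \cite{MOPW}, \cite{JKSY}, and $k$-rational exactly when $\alpha(f)>k+1$ \cite{FL}.

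Suppose $f$ has multiplicity $m\ge2$ at $0$, and let $l$ be the codimension of the critical locus of its leading form $f_m$. Musta\c{t}\u{a} and Popa \cite[Thm. E]{MP} proved that
\begin{equation}\label{MP}
\alpha(f)\ge \frac lm .
\end{equation}
For a hypersurface $V\subset\PP^N$ of degree $d$ with singular locus of dimension $\rho\ge0$, this gives
\begin{equation}\label{proj}
\alpha(V):=\min_{z\in V}\alpha_z\ge\frac{N-\rho}{d}.
\end{equation}

Equality in lower bounds for the log canonical threshold is by now well understood. De Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM} showed that equality in (\ref{proj}), when the right hand side is less than $1$, forces $V$ to be a cone. The extremal cases of Skoda's inequality were described by Guan and Zhou \cite{GZ}. Those of the Demailly--Pham inequality \cite{DP} were recently found by Baily \cite{Ba} and Pham \cite{Ph}. These arguments rely on multiplier ideals and log discrepancies, which do not see minimal exponents greater than $1$. To our knowledge, the equality cases of (\ref{MP}) have not been determined in the literature. Here we determine them for all values of $l/m$, and we do so in a weighted form.

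\medskip

Fix rational weights $w_1,\ldots,w_n\in(0,1/2]$ for the variables $x_1,\ldots,x_n$, and put $|w|=\sum w_i$. Let $P$ be a quasihomogeneous polynomial of weight $1$ with an isolated critical point at $0$. A germ $f=P+(\text{terms of weight}>1)$ is called {\it semi-quasihomogeneous}. It has $\alpha(f)=|w|$ and the same Milnor number $\mu$ as $P$. Let $e_1=1,e_2,\ldots,e_\mu$ be monomials forming a basis of $\C[x]/(\nabla P)$. Then
$$f_t=f+\sum_{j=1}^\mu t_je_j$$
is a versal unfolding of $f$, see \cite[Vol. I, \S\S 8, 12]{AGV}. We call $e_j$ {\it lower} if $\wt e_j<1$.

By theorems of Varchenko and Steenbrink, the minimal exponent cannot decrease under deformation \cite{V3}, \cite{St2}, and it is constant along $\mu$-constant strata \cite{V1}. Our first result is a converse to the latter statement.

\begin{theo}\label{T1}
Let $f$ be semi-quasihomogeneous, and let $x$ be a critical point of $f_t$, where $(x,t)$ is sufficiently close to the origin. The following conditions are equivalent:
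\begin{enumerate}
\item[(i)] $\alpha_x(f_t-f_t(x))=\alpha(f)$;
\item[(ii)] the Milnor number of $f_t$ at $x$ equals $\mu$;
\item[(iii)] $t_j=0$ for every lower monomial $e_j\ne1$.
\end{enumerate}
\end{theo}

The equivalence of (ii) and (iii) is due to Varchenko \cite{V2}. What is new is that the single number in (i) already implies them. The assumption on $f$ cannot be dropped: all the germs $x^2y^2+x^5+y^6+ty^5$ have minimal exponent $1/2$, while their Milnor number jumps at $t=0$.

\medskip

We turn to non-isolated singularities. The minimal exponent does not increase under restriction to a submanifold, and (\ref{MP}) comes from restricting to a generic $l$-plane. The next theorem says when such an estimate is exact.

\begin{theo}\label{T2}
Let $F(x,u)$ be a holomorphic germ on $\C^n\times\C^r$ such that $f=F(\cdot,0)$ is semi-quasihomogeneous with weights $w$. Then $\alpha(F)\ge|w|$, and the following conditions are equivalent:
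\begin{enumerate}
\item[(i)] $\alpha(F)=|w|$;
\item[(ii)] the singular locus of $\{F=0\}$ is an $r$-dimensional manifold transversal to $\{u=0\}$, along which the Milnor number of $F(\cdot,u)$ is constant;
\item[(iii)] after a change of coordinates $x\mapsto\phi(x,u)$ with $\phi(x,0)=x$, every monomial of $F$ has weight at least $1$ in $x$.
\end{enumerate}
\end{theo}

No assumption is made on the singular locus of $F$. Its dimension and its smoothness both follow from (i). Taking equal weights, we obtain the equality cases of (\ref{MP}) and (\ref{proj}).

\begin{cor}\label{C1}
Equality holds in (\ref{MP}) if and only if $f$ has multiplicity $m$ along a germ of a manifold of codimension $l$. In this case $\{f=0\}$ is a $\mu$-constant family of ordinary $m$-fold points along that manifold.
\end{cor}

\begin{cor}\label{C2}
Equality holds in (\ref{proj}) if and only if $V$ is a cone, with vertex $\PP^\rho$, over a smooth hypersurface.
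\end{cor}

In particular, a hypersurface with $l=(k+1)m$, which is $k$-Du Bois by (\ref{MP}), is in fact $k$-rational unless it is such a family of ordinary points. The condition in Corollary~\ref{C1} cannot be read from the tangent cone: the germs $x^m$ and $x^m+y^{m+1}$ have the same leading form, and only the first is extremal.

Both theorems are deduced from a statement on polynomials of the form $P+(\text{lower terms})$. We prove it by studying the smallest Hodge bundle of their fibers. If the minimal exponent of $P$ reappears at a critical point, then this bundle has a quotient of degree zero. As in Fujita's work \cite{Fu}, such a quotient is flat, and flatness turns out to exclude lower terms. The proof gives strict inequalities, but no explicit lower bound for the jump of the minimal exponent.

\section{Proofs}

We first collect the known results that will be used.

\begin{lem}\label{L1} {\rm (\cite[Thm. E]{MP}; see \cite{SY} for the analytic setting)}
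\begin{enumerate}
\item[(a)] If $H\ni z$ is a submanifold and $f|_H\not\equiv0$, then $\alpha_z(f|_H)\le\alpha_z(f)$.
\item[(b)] If $f_\lambda\not\equiv0$ is a holomorphic family of germs vanishing at $0$, then $\lambda\mapsto\alpha(f_\lambda)$ is lower semicontinuous.
\end{enumerate}
\end{lem}

\begin{lem}\label{L2} {\rm (\cite{Ma}, \cite[Vol. II, Part III]{AGV}, \cite[Rem. 3.11]{Sa})}
Let $a\in\C^n$, $n\ge2$, be an isolated critical point of $g$, and put $c=g(a)$. For a flat family $\delta(t)$ of $(n-1)$-cycles in the Milnor fibers at $a$ and a holomorphic germ $\varphi$, there is a convergent expansion
$$\int_{\delta(t)}\frac{\varphi\,dx}{dg}=\sum_{\beta,k}c_{\beta,k}\,(t-c)^{\beta-1}\log^k(t-c),$$
where $k$ is bounded and $\beta\ge\alpha_a(g-c)$. If $\delta$ lies in the generalized $\lambda$-eigenspace of the monodromy, only exponents with $e^{2\pi i\beta}=\lambda$ occur. For $\varphi=1$ and a suitable $\delta$, the exponent $\beta=\alpha_a(g-c)$ does occur.
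\end{lem}

In the next lemma, $H$ is a polarized variation of Hodge structure on the complement $j:U\hookrightarrow\PP^1$ of a finite set containing $\infty$. We denote by $(\cH,\nabla)$ its flat bundle, by $\|\cdot\|$ the Hodge metric, and by $\cF\subset\cH$ the smallest nonzero step of the Hodge filtration. On $\cF$ one has $\nabla=D+\theta$, where $D$ is the Chern connection and $\theta$ takes values in $\cF^\perp$.

\begin{lem}\label{L3}
\begin{enumerate}
\item[(a)] {\rm \cite{Sch}} On a sector at a finite puncture $c$, flat sections of $\cH$ and of $\cH^*$ have norm $O(|\log|t-c||^K)$ for some $K$.
\item[(b)] {\rm \cite[\S 7]{Z}} A holomorphic section $\sigma$ of $\cF$ with $\int_U\|\sigma\|^2\,i\,dt\wedge d\bar t<\infty$ gives an $L^2$ harmonic form $\sigma\,dt$. Hence $\sigma=0$ if $H^1(\PP^1,j_*H)=0$.
\item[(c)] {\rm \cite{Gr}} Let $\xi$ be a nowhere vanishing holomorphic section of $\cF^*$, and let $\xi^\sharp\in\cF$ be its metric dual. Then
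$$\partial_t\bar\partial_t\log\|\xi\|^2=\frac{\|\xi\|^2\|D_t\xi\|^2-|\langle D_t\xi,\xi\rangle|^2}{\|\xi\|^4}+\frac{\|\theta_t\xi^\sharp\|^2}{\|\xi\|^2}\ge0.$$
\end{enumerate}
\end{lem}

The following consequence of Euler's identity is standard.

\begin{lem}\label{L4}
Let $G$ be a polynomial of weight $1$ with respect to positive weights $v_1,\ldots,v_N$. If $\alpha(G)<\alpha_z(G)$ for all $z\ne0$, then $\alpha(G)\ge\sum v_i$.
\end{lem}

\noindent{\it Proof.} Let $\cM$ be the submodule of $\mathcal D[s]G^s/\mathcal D[s]G^{s+1}$ generated by $\eta=(s+1)G^s$. The reduced Bernstein--Sato polynomial at $z$ is the minimal polynomial of $s$ on $\cM_z$. Therefore the generalized eigenspace $\cM'$ of $s$ with eigenvalue $-\alpha(G)$ is a nonzero direct summand of $\cM$ supported at $0$. By Kashiwara's equivalence, $\cM'/\sum\partial_i\cM'\ne0$. This quotient is generated over $\C[s]$ by the classes of the elements $z^a\eta$. Since
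$$\sum_i v_i\partial_i(z_iz^a\eta)=\Big(\sum_i v_i+\wt z^a+s\Big)z^a\eta,$$
we get $\alpha(G)=\sum v_i+\wt z^a$ for some $a$. \hfill$\square$

\medskip

We now come to the main step.

\begin{prop}\label{P}
Let $g=P+\sum c_je_j$, where the sum is over the lower monomials and $c_j\ne0$ for some $e_j\neq1$. Then $\alpha_a(g-g(a))>|w|$ at every critical point $a$ of $g$.
\end{prop}

\noindent{\it Proof.} Write $\alpha=|w|$ and $\beta_j=\alpha+\wt e_j$. Let $M$ be a common denominator of the weights, and put $\lambda^wx=(\lambda^{w_i}x_i)_i$. The polynomial $g$ has finitely many critical points, and their Milnor numbers add up to $\mu$. For any such point $b$, the polynomials $\lambda^{-1}(g(b+\lambda^wx)-g(b))$ tend to $P$ as $\lambda\to\infty$. By Lemma~\ref{L1}(b),
\begin{equation}\label{weak}
\alpha_b(g-g(b))\ge\alpha .
\end{equation}
Assume that equality holds at $b=a$. Changing $c_1$, we may suppose $g(a)=0$. We will show that all the $c_j$ vanish.

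\medskip
{\it Step 1. Removing the eigenvalue $1$.} Add $z^p$ to both $P$ and $g$, where $z$ is a new variable and $p$ is a large prime. By the Thom--Sebastiani formula, every spectral number $\beta$ is replaced with the numbers $\beta+k/p$, $1\le k<p$, none of which is an integer. All the minimal exponents grow by $1/p$, and the $e_j$ remain part of a monomial basis, so our assumptions persist. Doing this twice if needed, we may assume that $n\ge3$ and that $1$ is not an eigenvalue of the monodromy of $P$ or of any critical point of $g$. In particular, no $\beta_j$ is an integer. Put
$$q=\lfloor\alpha\rfloor,\qquad\gamma=q+1-\alpha\in(0,1),\qquad J=\{j:\ \beta_j<q+1\}.$$

{\it Step 2. The Hodge bundle.} Let $U\subset\C$ be the set of regular values of $g$, and let $X_t=\{g=t\}$. Homogenize $g$ to a polynomial $\tilde g(x,y)$ of weight $1$, where $\wt y=1/M$. For $t\in U$, the polynomial $\tilde g_t=\tilde g-ty^M$ has an isolated critical point. Thus $X_t$ is the affine part of a quasi-smooth weighted projective hypersurface, whose part at infinity is $\{P=0\}$. The primitive cohomology of the latter is the space of invariants of the monodromy of $P$, which is zero. So $H_t=H^{n-1}(X_t)$ is the primitive cohomology of $\{\tilde g_t=0\}$. These spaces form a polarized variation of Hodge structure $H$ on $U$, of rank $\mu$ and weight $n-1$.

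For a polynomial $\varphi$, let $\omega_\varphi$ be the section $[\varphi\,dx/dg]$ of $\cH$. Writing $\nabla$ for $\nabla_{\partial_t}$, we have
$$\nabla^k\omega_\varphi=k!\operatorname{Res}\frac{\varphi\,dx}{(g-t)^{k+1}}.$$
By the Griffiths--Steenbrink theorem \cite{St1}, these residues identify $\operatorname{gr}_F^{n-1-k}H_t$ with the part of weight $k+1-\alpha-1/M$ of the ring $\C[x,y]/(\partial_x\tilde g_t,\partial_y\tilde g_t)$. This weight is negative for $k<q$. For $k=q$ it is smaller than the weight $1-1/M$ of $\partial_y\tilde g_t$. Moreover, $\C[x,y]/(\partial_x\tilde g)$ is a free $\C[y]$-module with basis $\{e_j\}$. It follows that $\cF=F^{n-1-q}\cH$, and that the sections
$$\sigma_j=\nabla^q\omega_{e_j},\qquad j\in J,$$
form a frame of $\cF$ on $U$. Let $\{\sigma_j^*\}$ be the dual frame.

\medskip
{\it Step 3. Behavior at infinity.} For large $t$, the substitution $x\mapsto t^wx$ identifies $X_t$ with the fiber $\{t^{-1}g(t^wx)=1\}$. As $t^{-1/M}$ varies near $0$, these fibers form a family with quasi-smooth compactifications and with central member $\{P=1\}$. Hence the monodromy of $H$ at infinity is that of $P$, and the Hodge metrics converge to that of $\{P=1\}$. Let $\varphi$ be quasihomogeneous and $\beta=\alpha+\wt\varphi$. Under this identification,
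\begin{equation}\label{lim}
t^{k+1-\beta}\,\nabla^k\omega_\varphi\longrightarrow(\beta-1)\cdots(\beta-k)\Big[\frac{\varphi\,dx}{dP}\Big],\qquad t\to\infty.
\end{equation}
The classes $[e_j\,dx/dP]$ form a basis of $H^{n-1}(\{P=1\})$, and no $\beta_j$ is an integer. So, uniformly in the coefficients $h_j$,
\begin{equation}\label{inf}
\Big\|\sum_{j\in J}h_j\sigma_j\Big\|\asymp\max_{j\in J}|h_j|\,|t|^{\beta_j-q-1},\qquad t\to\infty.
\end{equation}

{\it Step 4. Behavior at a critical value $c$.} By Step 1, the links of the critical points on $X_c$ are rational homology spheres. For $t$ near $c$, the Mayer--Vietoris sequence then splits $H_{n-1}(X_t,\C)$ into the homology of the Milnor fibers at these points and the homology of their complement. The complements form a trivial family near $c$, so the periods of $\omega_\varphi$ over the second summand are holomorphic at $c$. The periods over the first summand are described by Lemma~\ref{L2}. In view of (\ref{weak}), all the exponents of $t-c$ in the periods of $\sigma_j$ are at least $-\gamma>-1$. This means that $\sigma_j$ is a section of Deligne's extension $\overline\cH$ of $\cH$ with exponents in $(-1,0]$.

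Let $T_c$ be the monodromy around $c$. The same splitting shows that the rank of $T_c-1$ is the sum of the Milnor numbers on $X_c$. Furthermore, $T_\infty-1$ is invertible. Hence $H^0(\PP^1,j_*H)=H^2(\PP^1,j_*H)=0$, and
$$\chi(\PP^1,j_*H)=2\mu-\sum_c\operatorname{rk}(T_c-1)-\operatorname{rk}(T_\infty-1)=0.$$
Thus $H^1(\PP^1,j_*H)=0$.

We claim that the values $\sigma_j(c)$, $j\in J$, are linearly independent in the fiber of $\overline\cH$ at $c$. Otherwise some nontrivial combination $\sigma$ of the $\sigma_j$ with constant coefficients vanishes at $c$, and $\sigma/(t-c)$ is a section of $\overline\cH$ on all of $\C$. By Lemma~\ref{L3}(a), it is square integrable near every critical value. By (\ref{inf}), its norm is $O(|t|^{-1-\epsilon})$ at infinity for some $\epsilon>0$. This contradicts Lemma~\ref{L3}(b).

It follows that the functionals $\sigma_j^*$ are, near $c$, restrictions to $\cF$ of holomorphic sections of $\overline\cH^{\,*}$. That bundle has exponents in $[0,1)$, so Lemma~\ref{L3}(a) gives
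\begin{equation}\label{dual}
\|\sigma_j^*\|=O(|\log|t-c||^K),\qquad t\to c.
\end{equation}
Here and below, the constant $K$ may change from line to line.

\medskip
{\it Step 5. A functional that is small at $t=0$.} By Lemma~\ref{L2}, there is a flat family $\delta$ of cycles vanishing at $a$, lying in the generalized eigenspace with $\lambda=e^{2\pi i\alpha}$, such that
$$\int_{\delta(t)}\omega_{e_j}=t^{\alpha-1}p_j(\log t)+(\text{terms with exponents }\alpha,\alpha+1,\ldots),\qquad j\in J,$$
where the $p_j$ are polynomials and $p_1\neq0$. Replace $\delta$ with $(T_0-\lambda)^k\delta$, where $k=\max_j\deg p_j$. Then the $p_j$ become constants $\xi_j$, not all zero. Put
$$\xi=\sum_{j\in J}\xi_j\sigma_j^*.$$
This is a nowhere vanishing holomorphic section of $\cF^*$ on the whole of $U$. Differentiating the expansions $q$ times, we obtain, on sectors at $0$,
$$\delta|_{\cF}=\kappa\,t^{-\gamma}\xi+\sum_{j\in J}O(|t|^{1-\gamma}|\log|t||^K)\,\sigma_j^*,\qquad\kappa=(\alpha-1)\cdots(\alpha-q)\ne0.$$
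Together with Lemma~\ref{L3}(a) and (\ref{dual}), this yields
\begin{equation}\label{zero}
\|\xi\|=O(|t|^\gamma|\log|t||^K),\qquad t\to0.
\end{equation}

{\it Step 6. Flatness.} By Lemma~\ref{L3}(c), the function
$$\psi=\log\|\xi\|-\gamma\log|t|$$
is subharmonic on $U$. By (\ref{dual}) and (\ref{zero}), we have $\psi\le K\log|\log|t-c||+O(1)$ near each critical value $c$, including $0$. So $\psi$ extends to a subharmonic function on $\C$. Since $q+1-\beta_j\le\gamma$, relation (\ref{inf}) shows that $\psi$ is bounded above at infinity. Therefore $\psi$ is constant, that is, $\|\xi\|=C|t|^\gamma$.

Both terms in Lemma~\ref{L3}(c) must now vanish. The vanishing of the first one means that the line spanned by $\xi$ is $D$-parallel. Then so are $\ker\xi\subset\cF$ and its orthogonal complement $L$, which is spanned by $\xi^\sharp$. In particular, $L$ is a holomorphic subbundle. The vanishing of the second term means that $\nabla=D$ on $L$. Let $\sigma$ be the holomorphic section of $L$ with $\xi(\sigma)=1$. Then $\|\sigma\|=C^{-1}|t|^{-\gamma}$, and so
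$$\nabla\sigma=(\partial_t\log\|\sigma\|^2)\,\sigma=-\frac\gamma t\,\sigma.$$

Write $\sigma=\sum_{j\in J}h_j\sigma_j$. By (\ref{dual}), the holomorphic functions $h_j=\sigma_j^*(\sigma)$ are $o(|t-c|^{-1})$ near each critical value $c$, so they are entire. By (\ref{inf}), $h_j=O(|t|^{-\wt e_j})$ at infinity. Hence $h_1$ is a nonzero constant and the other $h_j$ vanish. We have proved that
\begin{equation}\label{flat}
(t\nabla+\gamma)\,\sigma_1=0.
\end{equation}

{\it Step 7. Conclusion.} Let $E=\sum w_ix_i\partial_i$, and put
$$h=g-Eg=\sum(1-\wt e_j)\,c_je_j.$$
The form $\iota_Edx$ satisfies $d(\iota_Edx)=\alpha\,dx$ and $dg\wedge\iota_Edx=(g-h)\,dx$. Therefore $\nabla(t\omega_1-\omega_h)=\alpha\,\omega_1$. Applying $\nabla^q$ and using (\ref{flat}), we get
$$\nabla^{q+1}\omega_h=(t\nabla+\gamma)\,\sigma_1=0.$$
If $h\neq0$, let $\varphi$ be its component of highest weight. It is a nontrivial combination of the $e_j$, so $[\varphi\,dx/dP]\ne0$, and $\alpha+\wt\varphi$ is not an integer. Then (\ref{lim}) gives $\nabla^{q+1}\omega_h\ne0$ for large $t$. Thus $h=0$ and all the $c_j$ vanish, contrary to the hypothesis. \hfill$\square$

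\bigskip\noindent{\it Proof of Theorem~\ref{T1}.}
If (iii) holds, then $f_t-t_1$ is semi-quasihomogeneous with weights $w$ and has Milnor number $\mu$ at $0$. Hence $0$ is its only critical point near the origin, which gives (ii). The implication (ii)$\Rightarrow$(i) is the main result of \cite{V1}.

Suppose (i) does not imply (iii). Then there is a sequence $(x^k,t^k)\to0$ satisfying (i) but not (iii), and we may take $t^k_1=0$. Put
$$\lambda_k=\max\Big\{\max_i|x^k_i|^{1/w_i},\ \max_{\wt e_j<1}|t^k_j|^{1/(1-\wt e_j)}\Big\}>0,$$
so that $\lambda_k\to0$. Passing to a subsequence, we may assume that the functions $g_k(x)=\lambda_k^{-1}f_{t^k}(\lambda_k^wx)$ converge, locally uniformly on $\C^n$, to a polynomial $g=P+\sum c_je_j$ with lower $e_j\neq 1$. We may also assume that their critical points $a_k=\lambda_k^{-w}x^k$ converge to a critical point $a$ of $g$. By the choice of $\lambda_k$, we have $(a,c)\ne0$. Since $0$ is the only critical point of $P$, this forces $c\ne0$.

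By Proposition~\ref{P}, $\alpha_a(g-g(a))>|w|$. All the singularities involved have Milnor number at most $\mu$, so they are determined by their $(\mu+1)$-jets. Lemma~\ref{L1}(b), applied to the family of these jets, gives $\alpha_{a_k}(g_k-g_k(a_k))>|w|$ for large $k$. This contradicts (i). \hfill$\square$

\bigskip\noindent{\it Proof of Theorem~\ref{T2}.}
The inequality $\alpha(F)\ge|w|$ is Lemma~\ref{L1}(a). By versality, after a change of coordinates $x\mapsto\phi(x,u)$ with $\phi(x,0)=x$, we have
$$F(x,u)=f(x)+\sum_{j=1}^\mu t_j(u)e_j(x),\qquad t_j(0)=0.$$

(i)$\Rightarrow$(iii). It suffices to show that $t_j\equiv0$ for all lower $e_j$, including $e_1=1$. Suppose this fails. Choose a line through $0$ in $\C^r$, with coordinate $y$, on which some of these coefficients do not vanish identically, and let $k_j\ge1$ be their orders in $y$. Give $y$ the weight
$$v=\max_j\frac{1-\wt e_j}{k_j}>0.$$
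The restriction $F_1(x,y)$ of $F$ then has initial form
$$G=P+\sum c_jy^{k_j}e_j$$
of weight $1$. The sum is over the indices attaining the maximum, and $c_j\ne0$. Since $\lambda^{-1}F_1(\lambda^wx,\lambda^vy)\to G$ as $\lambda\to0$, Lemma~\ref{L1} gives $\alpha(F)\ge\alpha(F_1)\ge\alpha(G)$.

Let $z=(a,y)\ne0$ be a point of $\{G=0\}$. If $y=0$, then $\nabla P(a)\neq0$ and $\alpha_z(G)=\infty$. If $y\ne0$, then $\alpha_z(G)\ge\alpha_a(G(\cdot,y))$. The polynomial $G(\cdot,y)$ either satisfies the hypothesis of Proposition~\ref{P}, or equals $P$ plus a nonzero constant and thus has a smooth zero set. In all cases, $\alpha_z(G)>|w|$. By Lemma~\ref{L4}, either $\alpha(G)\ge\alpha_z(G)$ for some $z\ne0$, or $\alpha(G)\ge|w|+v$. Hence $\alpha(F)>|w|$, which contradicts (i).

(iii)$\Rightarrow$(i). For $\lambda\ne0$ and $p\ge2$, the germ $F+\lambda\sum u_i^p$ is semi-quasihomogeneous with principal part $P+\lambda\sum u_i^p$. Its minimal exponent is therefore $|w|+r/p$. By Lemma~\ref{L1}(b), $\alpha(F)\le|w|+r/p$, and it remains to let $p\to\infty$.

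(iii)$\Rightarrow$(ii). For small $u$, the germ $F(\cdot,u)$ is semi-quasihomogeneous with Milnor number $\mu$, so $x=0$ is its only critical point near the origin. Since $F$ and its derivatives in $u$ vanish on $\{x=0\}$, the singular locus of $\{F=0\}$ is $\{x=0\}$.

(ii)$\Rightarrow$(iii). By Theorem~\ref{T1}, $t_j\equiv0$ for all lower $e_j\neq1$. The only critical point of $F(\cdot,u)$ is then $x=0$. It lies on $\{F=0\}$, so $t_1\equiv0$ as well. \hfill$\square$

\bigskip\noindent{\it Proof of Corollary~\ref{C1}.}
By Bertini's theorem, the restriction of $f_m$ to a generic $l$-dimensional linear subspace has an isolated critical point. So Theorem~\ref{T2} applies with $n=l$ and $w_i=1/m$. If $\alpha(f)=l/m$, conditions (iii) and (ii) give the stated description.

Conversely, let $f$ have multiplicity $m$ along $\{x=0\}$, in coordinates $(x,u)\in\C^l\times\C^{N-l}$. Then $f_m$ depends on $x$ only. Its critical locus has codimension $l$, so it has an isolated critical point in $\C^l$. Thus condition (iii) holds, and $\alpha(f)=l/m$. \hfill$\square$

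\bigskip\noindent{\it Proof of Corollary~\ref{C2}.}
Let $G$ be the form defining $V$. For this form, $m=d$ and $l=N-\rho$, and we have $\alpha(V)\ge\alpha(G)\ge l/d$. If $\alpha(V)=l/d$, then by Corollary~\ref{C1} the form $G$ has multiplicity $d$ along a manifold of codimension $l$. The points of multiplicity $d$ of a form of degree $d$ make up a linear space, and the form is invariant under translations by that space. Hence $G$ is a form in $l$ variables with an isolated critical point. Conversely, for such a form the minimal exponent of $V$ equals $l/d$ at every point of the vertex. \hfill$\square$

\begin{small}
\begin{thebibliography}{99}

\bibitem{AGV} V.I. Arnold, S.M. Gusein-Zade and A.N. Varchenko, {\it Singularities of Differentiable Maps}, Vols. I, II. Birkh\"auser, 1985, 1988.

\bibitem{Ba} B. Baily, {\it A numerical characterization of monomial valuations via Demailly--Pham's inequality}, arXiv:2612.35295.

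\bibitem{dFEM} T. de Fernex, L. Ein and M. Musta\c{t}\u{a}, {\it Bounds for log canonical thresholds with applications to birational rigidity}, Math. Res. Lett. {\bf 10} (2003).

\bibitem{DP} J.-P. Demailly and Pham Hoang Hiep, {\it A sharp lower bound for the log canonical threshold}, Acta Math. {\bf 212} (2014).

\bibitem{FL} R. Friedman and R. Laza, {\it Higher Du Bois and higher rational singularities} (with an appendix by M. Saito), Duke Math. J. {\bf 173} (2024).

\bibitem{Fu} T. Fujita, {\it On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan {\bf 30} (1978).

\bibitem{Gr} P. Griffiths, {\it Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES {\bf 38} (1970).

\bibitem{GZ} Q. Guan and X. Zhou, {\it Characterization of multiplier ideal sheaves with weights of Lelong number one}, Adv. Math. {\bf 285} (2015).

\bibitem{JKSY} S.-J. Jung, I.-K. Kim, M. Saito and Y. Yoon, {\it Higher Du Bois singularities of hypersurfaces}, Proc. London Math. Soc. {\bf 125} (2022).

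\bibitem{Ma} B. Malgrange, {\it Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee}, Lecture Notes in Math. {\bf 459}, Springer, 1975.

\bibitem{MOPW} M. Musta\c{t}\u{a}, S. Olano, M. Popa and J. Witaszek, {\it The Du Bois complex of a hypersurface and the minimal exponent}, Duke Math. J. {\bf 172} (2023).

\bibitem{MP} M. Musta\c{t}\u{a} and M. Popa, {\it Hodge ideals for $\mathbb Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma {\bf 8} (2020).

\bibitem{Ph} Pham Hoang Hiep, {\it Mixed Monge--Amp\`ere masses of real order and log canonical thresholds}, arXiv:2612.29182.

\bibitem{Sa} M. Saito, {\it Period mapping via Brieskorn modules}, Bull. Soc. Math. France {\bf 119} (1991).

\bibitem{Sch} W. Schmid, {\it Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. {\bf 22} (1973).

\bibitem{SY} C. Schnell and R. Yang, {\it Higher multiplier ideals}, arXiv:2309.16763.

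\bibitem{St1} J. Steenbrink, {\it Intersection form for quasi-homogeneous singularities}, Compositio Math. {\bf 34} (1977).

\bibitem{St2} J. Steenbrink, {\it Semicontinuity of the singularity spectrum}, Invent. Math. {\bf 79} (1985).

\bibitem{V1} A.N. Varchenko, {\it The complex exponent of a singularity does not change along strata $\mu={\rm const}$}, Funct. Anal. Appl. {\bf 16} (1982).

\bibitem{V2} A.N. Varchenko, {\it A lower bound for the codimension of the stratum $\mu={\rm const}$ in terms of the mixed Hodge structure}, Moscow Univ. Math. Bull. {\bf 37} (1982).

\bibitem{V3} A.N. Varchenko, {\it On semicontinuity of the spectrum and an upper estimate for the number of singular points of a projective hypersurface}, Soviet Math. Dokl. {\bf 27} (1983).

\bibitem{Z} S. Zucker, {\it Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. {\bf 109} (1979).

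\end{thebibliography}
\end{small}

\end{document}
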